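\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{Small BGK waves without bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the periodic Vlasov--Poisson system for electrons in one dimension.
Lin and Zeng proved that each homogeneous equilibrium is a limit in $W^{s,p}$
$(p>1,\ s<1+\frac1p)$ of BGK waves with any prescribed speed and minimal
period. First, we give a short proof of their theorem. The electric field is
chosen to be an exact sine wave, and the distribution function is given by a
formula, so that no nonlinear equation has to be solved. Second, we show by
averaging these formulas that the theorem also holds at the critical exponent
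$s=1+\frac1p$. Finally, we derive the non-existence theorems of Lin and Zeng
for $s>1+\frac1p$ from a single estimate.
\end{abstract}

\section{Introduction}

Electrons moving without collisions through motionless ions of unit density
are described, in one dimension, by the Vlasov--Poisson system
\begin{equation}\label{vp}
\partial_tf+v\,\partial_xf-E\,\partial_vf=0,\qquad
\partial_xE=1-\int_\R f\,dv .
\end{equation}
The distribution function $f\ge0$ and the field $E$ have period $T$ in $x$,
the mass of $f$ over one period is $T$, and $E$ has mean zero. We write
$k=2\pi/T$. Every probability density $f_0(v)$ gives a homogeneous equilibrium
$(f_0,0)$.

Landau \cite{landau} discovered that the field decays for the linearization of
\eqref{vp} at a Maxwellian. Mouhot and Villani \cite{mv} proved such damping
for the nonlinear system, for analytic perturbations of linearly stable
equilibria. On the other hand, Bernstein, Greene and Kruskal \cite{bgk} found
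travelling waves, now called BGK waves, whose field never decays. Lin and Zeng
\cite{lz} showed that these waves come arbitrarily close to every homogeneous
equilibrium if the distance is measured with fewer than $1+\frac1p$
derivatives in $L^p$. Our purpose is to give a simple proof of this result.

Let $W^{s,p}(\R)$ and $W^{s,p}_{x,v}=W^{s,p}((\R/T\mathbf Z)\times\R)$ be the
fractional Sobolev spaces obtained by interpolation from those of integer
order. Either the real or the complex method may be used. Put
\[
\|h\|=\int_0^T\!\!\int_\R(1+v^2)|h|\,dv\,dx+\|h\|_{W^{s,p}_{x,v}} .
\]

\begin{theorem}[{Lin and Zeng \cite[Theorem 1]{lz}}]\label{thm-main}
Let $1<p<\infty$ and $0\le s<1+\frac1p$, and let $f_0\in W^{s,p}(\R)$ satisfy
\[
f_0\ge0,\qquad\int_\R f_0\,dv=1,\qquad\int_\R v^2f_0\,dv<\infty .
\]
For all $T>0$, $c\in\R$ and $\varepsilon>0$, the system \eqref{vp} has a
solution $(f(x-ct,v),E(x-ct))$ of minimal period $T$ in $x$ such that
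$f\ge0$, $E\not\equiv0$ and $\|f-f_0\|<\varepsilon$.
\end{theorem}

In particular, nonlinear Landau damping fails in these spaces. In our proof
$f$ is smooth with compact support in $v$, and $E$ is a multiple of $\sin kx$.
The same waves give the critical exponent, which is not covered in \cite{lz}
and which we have not seen treated elsewhere.

\begin{theorem}\label{thm-critical}
Theorem \ref{thm-main} remains true for $s=1+\frac1p$.
\end{theorem}

The range of $s$ cannot be enlarged any further, as the next theorem shows.

\begin{theorem}\label{thm-non}
Let $1<p<\infty$ and $s>1+\frac1p$, and let $f_0\in W^{s,p}(\R)$ satisfy
\begin{equation}\label{penrose}
\int_\R\frac{f_0'(v)}{v-b}\,dv\notin\{k^2,4k^2,9k^2,\dots\}
\qquad\text{whenever }f_0'(b)=0 .
\end{equation}
Then there is $\varepsilon_0>0$ with the following properties.

\emph{(i)} Every $T$-periodic travelling wave of \eqref{vp}, of any speed,
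with $\|f-f_0\|_{W^{s,p}_{x,v}}<\varepsilon_0$ has $E\equiv0$.

\emph{(ii)} If $p=2$, every solution $f\in C(\R;L^1_{x,v})$ of \eqref{vp} with
$\|f(t)-f_0\|_{L^2_xH^s_v}<\varepsilon_0$ for all $t\in\R$ has $E\equiv0$.
\end{theorem}

Parts (i) and (ii) are Theorems 2 and 3 of \cite{lz}. There it is assumed that
the integrals in \eqref{penrose} are less than $k^2$, which is a stability
condition of Penrose type \cite{penrose}. (We let $b$ range over all critical
points of $f_0$, as in the proofs of \cite{lz}.)

We now explain the proof of Theorem \ref{thm-main} and its relation to earlier
work. In \cite{lz}, and again in higher dimensions in \cite{lz2}, one chooses
the distribution and solves for the potential. The profile is first made even
near $v=c$, with an error controlled by a multiplier theorem of Strichartz. It
is then deformed, in one of three ways, so as to cross a bifurcation point.
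The potential is a small periodic orbit of a nonlinear ODE, and the period $T$
is recovered by a continuity argument.

We choose the potential and solve for the distribution, which is a linear
problem. This idea, together with the use of Abel's integral equation, is due
to Bernstein, Greene and Kruskal \cite{bgk}. The freedom in the trapped
particles has since been exploited in \cite{hh,stz}, and in \cite{bghp} BGK
waves are parametrized by their potential and their free particles, subject to
a compatibility condition. The classical recipe corrects only the trapped
particles. In general this leaves a square root singularity on the separatrix,
which is too rough for Theorem \ref{thm-main}. The point of our proof is to
apply Abel's formula to a \emph{smooth cut-off} of the missing density. The
correction then extends slightly beyond the separatrix and is smooth. For a
potential of size $\delta^2$ it has height $O(\delta)$ and width $O(\delta)$
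in $v$, so its norm is $O(\delta^{1+\frac1p-s})$. This scaling, and the plan of
first adjusting $f_0$ near $v=c$, are taken from \cite{lz}. Profiles that are
flat near the wave speed were used by Guo and Lin \cite{gl} to construct stable
waves.

Section 2 contains the whole proof of Theorem \ref{thm-main}. Sections 3 and 4
prove Theorems \ref{thm-critical} and \ref{thm-non}, and are not needed for
it. Constants $C$ never depend on the small parameter $\delta$. We fix
$\sigma\in C_c^\infty(\R)$ with $0\le\sigma\le1$, $\sigma=1$ on $[-1,1]$ and
$\sigma=0$ outside $(-2,2)$.

\section{Construction of BGK waves in $W^{s,p}$ $\left(s<1+\frac1p\right)$}

We first construct steady waves near profiles that are constant near $v=0$,
and then show that such profiles are dense. Three standard facts about
$W^{s,p}$ are used (see \cite{af,bl}). Cut-offs and mollifications of
$u\in W^{s,p}(\R)$ converge to $u$. A function of $v$ alone satisfies
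$\|u\|_{W^{s,p}_{x,v}}\le C\|u\|_{W^{s,p}(\R)}$. Lastly,
\begin{equation}\label{interp}
\|h\|_{W^{s,p}}\le C\|h\|_{L^p}^{1-s/2}\|h\|_{W^{2,p}}^{s/2}
\qquad(0\le s\le2).
\end{equation}

\begin{lemma}\label{lem-layer}
For small $\delta>0$, let $U_\delta(x,w)$ be $T$-periodic in $x$, zero for
$|w|\ge2$, and bounded in $C^2$ uniformly in $\delta$. Then
$h_\delta(x,v)=\delta U_\delta(x,v/\delta)$ satisfies
$\|h_\delta\|\le C\delta^{1+\frac1p-s}$ for $0\le s\le2$.
\end{lemma}

\begin{proof}
The function $h_\delta$ is supported in $|v|\le2\delta$ and is $O(\delta)$,
and its derivatives up to order two are $O(\delta^{-1})$. So its norms in
$L^1((1+v^2)\,dv\,dx)$, $L^p$ and $W^{2,p}$ are $O(\delta^2)$,
$O(\delta^{1+\frac1p})$ and $O(\delta^{-1+\frac1p})$. Now apply
\eqref{interp}.
\end{proof}

\begin{proposition}\label{prop}
Let $g\in C_c^\infty(\R)$ be a probability density equal to a constant $m>0$
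near $v=0$. For all small $\delta>0$, the system \eqref{vp} has a smooth
$T$-periodic steady solution with $f_\delta\ge0$,
$E_\delta=-\frac k2\delta^2\sin kx$, and
\[
\|f_\delta-g\|\le C\delta^{1+\frac1p-s}\qquad(0\le s\le2).
\]
\end{proposition}

\begin{proof}
Suppose that $G(v,y)$ is smooth on $\R\times[-a,a]$, vanishes for large $|v|$,
and satisfies
\begin{equation}\label{linear}
G\ge0,\qquad\partial_vG=2v\,\partial_yG,\qquad
\int_\R G(v,y)\,dv=1+\frac{k^2}2y .
\end{equation}
Then
\begin{equation}\label{wave}
f=G(v,a\cos kx),\qquad E=-\frac{ak}2\sin kx
\end{equation}
is a steady solution of \eqref{vp}, because
$v\partial_xf-E\partial_vf=E\,(2v\partial_yG-\partial_vG)=0$ and
$E'=-\frac{k^2}2a\cos kx=1-\int f\,dv$. We construct such a $G$ with
$a=\delta^2$. Note that the middle condition in \eqref{linear} holds for any
function that locally depends only on $v^2+y$.

\emph{Step 1: a first approximation.} Choose $0<r\le1$ with $g=m$ on
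$[-2r,2r]$. For $|y|<r^2$ let
\[
G_0(v,y)=
\begin{cases}
m&\text{if }|v|\le r,\\
g\big(\operatorname{sgn}(v)\sqrt{v^2+y}\,\big)&\text{if }|v|>r .
\end{cases}
\]
Since $G_0=m$ for $|v|<\sqrt3\,r$, this function is smooth. It vanishes for
large $|v|$, it satisfies the first two conditions in \eqref{linear}, and
$G_0(v,0)=g(v)$. The missing density
\[
D(y)=1+\frac{k^2}2y-\int_\R G_0(v,y)\,dv
\]
is smooth for $|y|<r^2$, and $D(0)=0$.

\emph{Step 2: the correction.} For $0<\delta\le r/2$ define
\[
H_\delta(z)=\sigma(z)\,\frac{D(\delta^2z)}{\delta^2},\qquad
K_\delta(z)=-\frac1\pi\int_\R H_\delta'(z+u^2)\,du .
\]
The smooth functions $H_\delta$ are supported in $[-2,2]$. Since $D(0)=0$, they
are bounded in $C^3$ uniformly in $\delta$. Hence the $K_\delta$ are smooth,
vanish for $z\ge2$, and are uniformly bounded in $C^2([-1,\infty))$. Polar
coordinates in the $(u,w)$ plane give Abel's formula
\begin{equation}\label{abel}
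\int_\R K_\delta(z+w^2)\,dw
=-\frac1\pi\iint_{\R^2}H_\delta'(z+u^2+w^2)\,du\,dw
=-\int_0^\infty H_\delta'(z+t)\,dt=H_\delta(z).
\end{equation}
For $|y|\le\delta^2$ put
\begin{equation}\label{G}
G_\delta(v,y)=G_0(v,y)+\delta K_\delta\Big(\frac{v^2+y}{\delta^2}\Big).
\end{equation}
The added term is a function of $v^2+y$. By \eqref{abel}, its integral in $v$
is $\delta^2H_\delta(y/\delta^2)=D(y)$. It is $O(\delta)$, and it is supported
in $|v|\le2\delta\le r$, where $G_0=m>0$. Thus $G_\delta$ satisfies all of
\eqref{linear} when $\delta$ is small.

\emph{Step 3: the estimate.} The wave \eqref{wave} with $G=G_\delta$ and
$a=\delta^2$ satisfies
\[
f_\delta-g=\big[G_0(v,\delta^2\cos kx)-G_0(v,0)\big]
+\delta K_\delta\Big(\frac{v^2}{\delta^2}+\cos kx\Big).
\]
The bracket is $O(\delta^2)$ in $C^2$ and is supported in a fixed compact set,
so its norm is $O(\delta^2)$. Lemma \ref{lem-layer} applies to the last term,
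with $U_\delta(x,w)=K_\delta(w^2+\cos kx)$.
\end{proof}

It remains to approximate a general profile.

\begin{lemma}\label{lem-approx}
Let $p$, $s$ and $f_0$ be as in Theorem \ref{thm-main}. There are profiles $g$
as in Proposition \ref{prop} with $\|g-f_0\|$ arbitrarily small.
\end{lemma}

\begin{proof}
Cut off $f_0$ at large $|v|$, mollify, and add a small positive multiple of
$\sigma$. This gives $u\in C_c^\infty(\R)$ with $u\ge0$, $u(0)>0$ and
$\|u-f_0\|$ as small as we wish. The function
\[
u_\delta(v)=\big(1-\sigma(v/\delta)\big)u(v)+\sigma(v/\delta)\,u(0)
\]
is nonnegative and equals $u(0)$ near $v=0$. Lemma \ref{lem-layer}, with
$U_\delta(w)=\sigma(w)\big(u(0)-u(\delta w)\big)/\delta$, shows that
$\|u_\delta-u\|\to0$. Finally, divide $u_\delta$ by its integral, which tends
to $1$ as $\|u_\delta-f_0\|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $(f,E)$ is a steady solution, then $(f(x-ct,v-c),E(x-ct))$ is a solution,
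and translation in $v$ by $c$ is bounded for $\|\cdot\|$. After replacing
$f_0$ by $f_0(\cdot+c)$ we may therefore take $c=0$. Lemma \ref{lem-approx}
gives $g$ with $\|g-f_0\|<\varepsilon/2$. Since $s<1+\frac1p$, Proposition
\ref{prop} gives $\|f_\delta-g\|<\varepsilon/2$ for small $\delta$. The field
$E_\delta=-\frac k2\delta^2\sin kx$ is nonzero and has minimal period $T$, and
so does the density $1-E_\delta'$ of $f_\delta$.
\end{proof}

\begin{remark}
One has $2D'(0)=k^2-\int g'(v)/v\,dv$. So the bifurcation condition of
\cite{lz} is $D'(0)=0$, and the three cases there correspond to $D'(0)$ being
positive, negative or zero. Formula \eqref{G} removes all of $D$ at once,
whatever its sign. The classical recipe of \cite{bgk} amounts to putting the
separatrix at $v^2+y=0$ and inverting $D(y)\mathbf 1_{\{y<0\}}$. This produces
the singular term $-\frac2\pi D'(0)\sqrt{-(v^2+y)}$, which the smooth cut-off
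avoids.
\end{remark}

\begin{remark}
It is noted in \cite{lz} that Theorem \ref{thm-main} also holds in $W^{1,1}$.
The proof above covers this case, since $\|h_\delta\|_{W^{1,1}}=O(\delta)$ in
Lemma \ref{lem-layer}.
\end{remark}

\section{BGK waves in $W^{s,p}$ $\left(s=1+\frac1p\right)$}

At the critical exponent the functions $h_\delta$ of Lemma \ref{lem-layer} are
bounded but need not be small. Since the conditions \eqref{linear} are
preserved by convex combinations, we can average over $\delta$.

\begin{lemma}\label{lem-mazur}
Let $s=1+\frac1p$ and let $h_\delta$ be as in Lemma \ref{lem-layer}. Then
there are finite convex combinations of the $h_\delta$ with arbitrarily small
norm $\|\cdot\|$.
\end{lemma}

\begin{proof}
The sequence $(h_{1/n})_{n\ge N}$ is bounded in the reflexive space
$W^{s,p}_{x,v}$ and tends to zero in $L^p$. So it tends weakly to zero in
$W^{s,p}_{x,v}$. By Mazur's lemma \cite[Corollary 3.8]{brezis}, some sequence
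of finite convex combinations of its terms tends to zero in the norm of this
space. Their weighted $L^1$ norms are at most $CN^{-2}$, and $N$ can be taken
arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-critical}]
Again take $c=0$. A finite convex combination of the functions $u_\delta$ in
the proof of Lemma \ref{lem-approx} is still nonnegative and equal to $u(0)$
near $v=0$. So that proof, with Lemma \ref{lem-mazur} in place of Lemma
\ref{lem-layer}, gives $g$ as in Proposition \ref{prop} with
$\|g-f_0\|<\varepsilon/3$.

By \eqref{G}, $G_\delta(v,0)-g(v)=\delta K_\delta(v^2/\delta^2)$. Lemma
\ref{lem-mazur} therefore gives a finite convex combination
$G=\sum_j\lambda_jG_{\delta_j}$ with $\|G(\cdot,0)-g\|<\varepsilon/3$. This $G$
satisfies \eqref{linear} for $|y|\le\min_j\delta_j^2$, so \eqref{wave} is a
steady wave of minimal period $T$ for every small $a>0$. As $a\to0$, its
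distribution function $f$ tends to $G(\cdot,0)$ in $C^2$, with support in a
fixed compact set. Hence $\|f-G(\cdot,0)\|<\varepsilon/3$ for small $a$.
\end{proof}

\section{Absence of invariant structures in $W^{s,p}$
$\left(s>1+\frac1p\right)$}

Both parts of Theorem \ref{thm-non} follow from an estimate for one Fourier
mode. It rests on the classical dispersion function \cite{landau,penrose}. As
in \cite{lz}, H\"older continuity controls the singular integral, and the
nonlinear term is absorbed by smallness.

\begin{lemma}\label{lem-mode}
Let $p$, $s$ and $f_0$ be as in Theorem \ref{thm-non}. Suppose that
$\xi\in k\mathbf Z\setminus\{0\}$, $c\in\R$, $e\in\mathbf C$,
$\varphi\in L^1(\R)$ and $S\in W^{s-1,p}(\R)$ satisfy
\[
i\xi(v-c)\varphi=ef_0'+S,\qquad i\xi e=-\int_\R\varphi\,dv .
\]
Then $\xi^2|e|\le C\|S\|_{W^{s-1,p}}$, where $C$ depends only on $f_0$, $T$,
$s$ and $p$.
\end{lemma}

\begin{proof}
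Since $s-1>\frac1p$, the space $W^{s-1,p}(\R)$ embeds in
$L^p\cap C^{0,\alpha}$ for some $\alpha>0$. For $u$ in this space the limit
\[
\mathcal Cu(c)=\lim_{\eta\to0+}\int_\R\frac{u(v)\,dv}{v-c-i\eta}
=\int_\R\frac{u(v)-u(c)\mathbf 1_{\{|v-c|<1\}}}{v-c}\,dv+i\pi u(c)
\]
therefore exists, and $\sup|\mathcal Cu|\le C\|u\|_{W^{s-1,p}}$. The function
$\mathcal Cu$ is continuous and vanishes at infinity. This is clear for
$u\in C_c^\infty$, and follows in general by density.

Let $Z=\mathcal Cf_0'$. The value $Z(b)$ is real only if $f_0'(b)=0$. So by
\eqref{penrose} the compact set $Z(\R)\cup\{0\}$ contains none of the numbers
$\xi^2$, and hence $|\xi^2-Z(c)|\ge\xi^2/C$ uniformly in $\xi$ and $c$. Now
divide the first equation by $v-c-i\eta$, integrate in $v$, and let
$\eta\to0+$. By dominated convergence the left side tends to
$i\xi\int\varphi\,dv=\xi^2e$. Thus $(\xi^2-Z(c))\,e=\mathcal CS(c)$, and the
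estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-non}]
Put $h=f-f_0$. Since $E$ has mean zero and $\int_0^T|\partial_xE|\,dx\le2T$,
we have $|E|\le2T$.

(i) A wave of speed $c$ satisfies $(v-c)\partial_xf=Ef_0'+E\partial_vh$. Take
Fourier coefficients in $x$, and apply Lemma \ref{lem-mode} to those of $f$,
$E$ and $E\partial_vh$. For $\xi\ne0$ this gives
\[
\xi^2|\widehat E(\xi)|\le C\|E\|_{L^\infty}\|h\|_{L^p_xW^{s,p}_v}
\le C\varepsilon_0\|E\|_{L^\infty}.
\]
Here we used the embedding $W^{s,p}_{x,v}\subset L^p_xW^{s,p}_v$, which is
evident for integer $s$ and extends to all $s$ by interpolation. Dividing by
$\xi^2$ and summing, we get
$\|E\|_{L^\infty}\le C\varepsilon_0\|E\|_{L^\infty}$. So $E\equiv0$ if
$\varepsilon_0$ is small.

(ii) Let $\theta(t)=\sigma(t/L)$ and $S=\theta E\partial_vh+\theta'h$. Then
\[
(\partial_t+v\partial_x)(\theta f)=\theta Ef_0'+S+\theta'f_0 .
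\]
Take the Fourier transform in $(t,x)$ at a frequency $(\tau,\xi)$ with
$\xi\ne0$. The last term drops out, and Lemma \ref{lem-mode} with
$c=-\tau/\xi$ gives
\[
\xi^2\big|\widehat{\theta E}(\tau,\xi)\big|
\le C\big\|\widehat S(\tau,\xi,\cdot)\big\|_{H^{s-1}} .
\]
By the embedding $H^2_x\subset L^\infty_x$ and Plancherel's theorem,
\[
\|\theta E\|_{L^2_tL^\infty_x}\le C\|S\|_{L^2_{t,x}H^{s-1}_v}
\le C\varepsilon_0\big(\|\theta E\|_{L^2_tL^\infty_x}
+\|\theta'\|_{L^2}\big),
\]
with $C$ independent of $L$. The left side is finite. For small
$\varepsilon_0$ it is therefore at most $\|\theta'\|_{L^2}=O(L^{-1/2})$.
Letting $L\to\infty$ gives $E=0$ almost everywhere, and hence everywhere by
continuity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{af} Adams, R. A. and Fournier, J. J. F., \textit{Sobolev spaces},
second edition, Academic Press, 2003.

\bibitem{bl} Bergh, J. and L\"ofstr\"om, J., \textit{Interpolation spaces. An
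introduction}, Springer, 1976.

\bibitem{bgk} Bernstein, I. B., Greene, J. M. and Kruskal, M. D.,
\textit{Exact nonlinear plasma oscillations}, Phys. Rev. \textbf{108},
546--550 (1957).

\bibitem{bghp} Bian, D., Grenier, E., Huang, W. and Pausader, B.,
\textit{Stability and instability of small BGK waves}, arXiv:2601.10030
(2026).

\bibitem{brezis} Brezis, H., \textit{Functional analysis, Sobolev spaces and
partial differential equations}, Springer, 2011.

\bibitem{gl} Guo, Y. and Lin, Z., \textit{The existence of stable BGK waves},
Comm. Math. Phys. \textbf{352}, 1121--1152 (2017).

\bibitem{hh} Han-Kwan, D. and Hauray, M., \textit{Stability issues in the
quasineutral limit of the one-dimensional Vlasov--Poisson equation}, Comm.
Math. Phys. \textbf{334}, 1101--1152 (2015).

\bibitem{landau} Landau, L., \textit{On the vibrations of the electronic
plasma}, J. Phys. USSR \textbf{10}, 25--34 (1946).

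\bibitem{lz} Lin, Z. and Zeng, C., \textit{Small BGK waves and nonlinear
Landau damping}, Comm. Math. Phys. \textbf{306}, 291--331 (2011). Theorem
numbers refer to arXiv:1003.3005.

\bibitem{lz2} Lin, Z. and Zeng, C., \textit{Small BGK waves and nonlinear
Landau damping (higher dimensions)}, Indiana Univ. Math. J. \textbf{61},
1711--1735 (2012).

\bibitem{mv} Mouhot, C. and Villani, C., \textit{On Landau damping}, Acta
Math. \textbf{207}, 29--201 (2011).

\bibitem{penrose} Penrose, O., \textit{Electrostatic instabilities of a
uniform non-Maxwellian plasma}, Phys. Fluids \textbf{3}, 258--265 (1960).

\bibitem{stz} Suzuki, M., Takayama, M. and Zhang, K. Z., \textit{Traveling
waves of the Vlasov--Poisson system}, arXiv:2306.13459 (2023).

\end{thebibliography}
\end{document}
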